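\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\sqrt\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cq}{\mathcal C_{\rm qm}}
\newcommand{\Cm}{\mathcal C_{\rm md}}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Molecular dynamics with crossing eigenvalues]{Canonical quantum observables approximated by molecular dynamics when the electron eigenvalues cross}
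\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q20, 82C10}

\begin{document}

\begin{abstract}
Canonical quantum time correlations are known to be approximated by a weighted average of ab initio molecular dynamics, provided the electron eigenvalues never cross. This work removes that proviso. The approximation converges, as the nuclei--electron mass ratio $M$ tends to infinity, for every confining real-analytic matrix potential, whatever its crossings and degeneracies. For smooth potentials it converges under a condition on the singular set, without which the limit can fail to exist. For generic real potentials the error is $O((\log M)^{-4})$. It is $O(M^{-1/4})$ when the paths that start in the support of the observable meet only conical intersections, and meet them transversally. The exponent $1/4$ is optimal: for a single passage we determine the coefficient of $M^{-1/4}$, which is a thermal Landau--Zener flux.
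\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A molecular system with $N$ nuclear coordinates and $d$ electron states has the Hamiltonian
\[
\hat H=-\frac1{2M}\Delta+V(x)\qquad\text{on }L^2(\R^N,\C^d),
\]
where $V(x)$ is a Hermitian matrix and $M\gg1$ is the nuclei--electron mass ratio. At the inverse temperature $\beta>0$ its time correlations are
\begin{equation}\label{Cq}
\Cq(\tau)=\frac{\Tr\big(\hat A_\tau(\hat Be^{-\beta\hat H}+e^{-\beta\hat H}\hat B)\big)}{2\Tr e^{-\beta\hat H}},\qquad
\hat A_\tau=e^{i\tau M^{1/2}\hat H}\hat Ae^{-i\tau M^{1/2}\hat H}.
\end{equation}
Kammonen, Plech\'a\v c, Sandberg and Szepessy \cite{KPSS} approximate $\Cq$, at any temperature and with error $O(M^{-1})$, by a Gibbs weighted average $\Cm$ of the classical dynamics generated by the individual eigenvalues of $V$; see also \cite{ST}. They assume that the eigenvalues are distinct at every $x$, and they name crossing and degenerate eigenvalues as cases for further study. The assumption is restrictive, since eigenvalues of real symmetric matrices cross in codimension two, and such conical intersections survive small perturbations. The mean-field dynamics of Huang, Plech\'a\v c, Sandberg and Szepessy \cite{HPSS} allows crossings. Its error bound $O(M^{-1}+\tau\epsilon_1^2+\tau^2\epsilon_2^2)$, however, contains variances $\epsilon_i^2$ that do not decrease with $M$.

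The propagation of a single wave function through a crossing of prescribed type has been studied extensively. Wave packets are treated by Hagedorn \cite{Hag} and more recently in \cite{FGH,Cur}, and smooth crossings of codimension one in \cite{FLR}. Fermanian Kammerer and G\'erard \cite{FG} obtained the Landau--Zener formula for Wigner measures. This led to the surface hopping semigroups of \cite{LT,FL}, for which \cite{FL} proves the error $O(M^{-1/16})$ at generic crossings. That estimate covers far more general states than the thermal ones considered here, but it does not resolve the size of the effect that a crossing has on \eqref{Cq}.

\subsection{Overview of results}
We ask whether $\Cm$ still approximates $\Cq$ when eigenvalues cross, and how accurately. There are four answers.
\begin{enumerate}
\item $\Cq\to\Cm$ for every confining real-analytic $V$, with no condition on crossings or multiplicities. The same holds for smooth $V$ if the eigenprojections extend smoothly outside a set of zero $(N-1)$-dimensional measure (Theorem~\ref{T1}). Appendix~\ref{app} shows that the limit can fail to exist without this condition, and that the condition alone implies no rate.
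\item The error is bounded by a Gibbs-type average of the sensitivity of the classical trajectories. For generic real $V$, triple and higher crossings included, this gives $O((\log M)^{-4})$ (Theorem~\ref{T2}).
\item If the relevant paths meet only conical intersections, transversally and any number of times, the error is $O(M^{-1/4})$ for real $V$ and $O(M^{-1/2}\log^kM)$ for complex $V$ (Theorem~\ref{T3}).
\item For real $V$ and a single passage, $\Cq=\Cm+M^{-1/4}\mathcal K+o(M^{-1/4})$ with an explicit $\mathcal K$ (Theorem~\ref{T4}). Hence the estimate $O(M^{-1})$ fails at a conical intersection, even for scalar observables, and $1/4$ is the optimal exponent.
\end{enumerate}

We do not prove the rate $M^{-1/4}$ for observables that see paths tangent to the crossing set or crossings that are not conical; there we only have the logarithmic rate. A likely obstacle is that slow paths can be trapped in an upper cone, where they oscillate with unbounded frequency. Our constants depend on $N$ and $\tau$, and for separated eigenvalues the estimate in \cite{KPSS} is more accurate than ours.

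The proofs write the trace as an integral over coherent states. For diagonal observables the error of each state enters this integral quadratically, and states that come close to a crossing have small total measure. Several ingredients are adapted from earlier work: the wave packet expansion and its matching with the Landau--Zener model \cite{Hag,FGH,Cur}, the continuation of paths through a cone \cite{FG}, the first order adiabatic correction \cite{SpT}, and Rellich's argument for analytic matrices, in the form with parameters \cite{KP}. The use of Liouville's theorem to discard singular trajectories is familiar from rough scalar potentials \cite{AFFGP}, and the logarithmic estimate is in the spirit of \cite{CDL}.

\section{The Schr\"odinger operator and the Gibbs ensemble}

\subsection{Problem formulation and observables}
Put $\ep=M^{-1/2}$, $\hat p=-i\ep\nabla$, $U_t=e^{-it\hat H/\ep}$ and $\hat G=e^{-\beta\hat H}$. Points of phase space are $z=(x,p)$, and $H(z)=|p|^2/2+V(x)$. Throughout the paper $V$ is smooth with bounded second and third derivatives, its lowest eigenvalue tends to infinity as $|x|\to\infty$, and
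\[
Z:=\int\tr e^{-\beta H(z)}\dd z<\infty .
\]
We fix $\tau>0$. Constants in $\lesssim$ may depend on $V$, $\beta$, $\tau$, the observables and fixed compact sets, but not on $\ep$.

Let $r$ be the largest number of distinct eigenvalues of $V(x)$, $x\in\R^N$. The \emph{crossing set} $\Sigma$ consists of the points where there are fewer than $r$. Outside $\Sigma$ the distinct eigenvalues $\lambda_1<\dots<\lambda_r$, their projections $P_j$ and the reduced resolvents $R_j=(V-\lambda_j)^{-1}(1-P_j)$ are smooth. We write $h_j=|p|^2/2+\lambda_j$ and
\[
\gamma=\min\{1,\lambda_2-\lambda_1,\dots,\lambda_r-\lambda_{r-1}\}\ \text{ outside }\Sigma,\qquad\gamma=0\ \text{ on }\Sigma .
\]
The function $\gamma$ is locally Lipschitz: before truncation at $1$, it is the $(r-1)$th largest spacing of the eigenvalues counted with multiplicity. The Riesz contour integrals and the identity $P_j\nabla VP_j=\nabla\lambda_jP_j$ give, on compact sets,
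\begin{equation}\label{der}
|\partial^\alpha P_j|+\gamma|\partial^\alpha R_j|+|\partial^\alpha\nabla\lambda_j|\lesssim\gamma^{-|\alpha|}.
\end{equation}
Treating the cases $|x'-x|\le c\gamma(x)$ and $|x'-x|>c\gamma(x)$ separately, we obtain for bounded $x$
\begin{equation}\label{lip}
|P_j(x')-P_j(x)|+|\nabla\lambda_j(x')-\nabla\lambda_j(x)|\lesssim|x'-x|/\gamma(x).
\end{equation}

Let $\Op$ be the Weyl quantization with parameter $\ep$, see \cite{Zw}, and let $C_b^\infty$ denote the smooth functions that are bounded together with all derivatives. As in \cite{KPSS}, the observables are diagonal with respect to the electron states. We allow the two forms
\begin{equation}\label{obs}
\hat A=\Op(A),\quad A(z)P_j(x)=a_j(z)P_j(x),\qquad\text{or}\qquad\hat A=\sum_jP_j\Op(a_j)P_j .
\end{equation}
In the first, $A\in C_b^\infty$ is Hermitian; this includes all real scalar symbols. In the second, the $a_j\in C_b^\infty$ are arbitrary real functions; this includes the populations $P_j$. The observable $\hat B$ is of either form, with functions $b_j$. We let $\supp B$ be the closure of the union of their supports and put $f_j=b_je^{-\beta h_j}$.

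\subsection{The Gibbs operator and coherent states}
Define
\[
(T_zu)(x')=\ep^{-N/4}e^{ip\cdot(x'-x)/\ep}u\Big(\frac{x'-x}{\se}\Big),\qquad u_0(y)=\pi^{-N/4}e^{-|y|^2/2},\qquad\varphi_z=T_zu_0 .
\]
The projections $\Pi_z$ onto $\varphi_z\otimes\C^d$ satisfy $(2\pi\ep)^{-N}\int\Pi_z\dd z=1$. Hence, for $X$ of trace class,
\begin{equation}\label{trace}
(2\pi\ep)^N\Tr X=\int\sum_e\langle\varphi_ze,X\varphi_ze\rangle\dd z,
\end{equation}
where $e$ runs through an orthonormal basis of eigenvectors of $V(x)$.

\begin{lemma}\label{LZ0}
The partition function satisfies $(2\pi\ep)^N\Tr\hat G=Z+O(\ep)$.
\end{lemma}
\begin{proof}
The Golden--Thompson inequality \cite[Ch.~8]{Si} gives $\Tr\hat G\le\Tr(e^{-\beta\hat p^2/2}e^{-\beta V})=(2\pi\ep)^{-N}Z$. Since $\nabla^2V$ is bounded, $\langle\varphi_ze,\hat H\varphi_ze\rangle=\langle e,H(z)e\rangle+O(\ep)$ uniformly in $z$. Jensen's inequality in \eqref{trace} then gives the lower bound.
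\end{proof}

\section{Time correlated observables}

\subsection{Molecular dynamics in the presence of crossings}
Call a point \emph{regular} if in a neighbourhood $V=\sum_{k=1}^r\mu_k\tilde P_k$, with smooth real $\mu_k$ and smooth, mutually orthogonal projections $\tilde P_k$ that sum to the identity. The other points form a closed set $\Sigma_*\subset\Sigma$.

\begin{assumption}\label{A1}
The set $\Sigma$ has Lebesgue measure zero, and $\Sigma_*$ has $(N-1)$-dimensional Hausdorff measure zero.
\end{assumption}

Outside $\Sigma$ the $\tilde P_k$ are the $P_j$ in some order. By continuity, the local decompositions therefore agree up to numbering, and each \emph{branch} $(\mu_k,\tilde P_k)$ continues uniquely along curves that avoid $\Sigma_*$. For $x\notin\Sigma$ let $z_t^j=(x_t,p_t)$ solve
\[
\dot x_t=p_t,\qquad\dot p_t=-\nabla\mu(x_t),\qquad z_0^j=z,
\]
where $\mu$ is the branch that initially equals $\lambda_j$. Put $a_\tau^j(z)=a_k(z_\tau^j)$, where $k$ is the index with $\mu=\lambda_k$ at $x_\tau$. The molecular dynamics correlation is
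\begin{equation}\label{Cm}
\Cm(\tau)=\frac1Z\sum_{j=1}^r\int a^j_\tau(z)\,b_j(z)\,e^{-\beta h_j(z)}\tr P_j(x)\dd z .
\end{equation}
Lemma~\ref{L1} shows that the integrand is defined almost everywhere. If $\Sigma$ itself has zero $(N-1)$-dimensional measure, almost all trajectories avoid it, so that $k=j$. For simple eigenvalues \eqref{Cm} is then exactly the weighted average of \cite{KPSS}.

The minimal gap and the \emph{sensitivity} of a trajectory are
\[
\delta_j(z)=\min_{0\le t\le\tau}\gamma(x_t),\qquad
S_j(z)=\frac1{\gamma(x)}+\int_0^\tau\frac{(1+|Q_t|)^3}{\gamma(x_t)^2}\dd t,\qquad Q_t=\frac{\partial x_t}{\partial z},
\]
with $S_j=\infty$ if $\delta_j=0$.

\subsection{Assumptions and theorems}

\begin{theorem}\label{T1}
Under Assumption~\ref{A1}, and in particular for every real-analytic $V$, we have $\Cq(\tau)\to\Cm(\tau)$ as $M\to\infty$, for all observables of the form \eqref{obs}.
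\end{theorem}

\begin{assumption}\label{A2}
There is an $m>1$ such that in each ball the set $\{\gamma\le t\}$ has measure $O(t^m)$ as $t\to0$.
\end{assumption}

Generic potentials satisfy this with $r=d$, where $m=2$ in the real symmetric case and $m=3$ in the complex Hermitian case. Indeed, by Thom's theorem a generic $V$ is transversal to each manifold of matrices with a given pattern of multiplicities. After a local block diagonalization, the traceless parts of the blocks are then part of a coordinate system, and in Weyl's integration formula their eigenvalues have the density $\prod_{a<b}|\lambda_a-\lambda_b|^{m-1}$.

\begin{theorem}\label{T2}
Let Assumption~\ref{A1} hold and let $K$ be a compact neighbourhood of $\supp B$. Then
\begin{equation}\label{apost}
|\Cq(\tau)-\Cm(\tau)|\lesssim\sum_j\int_K\min\{1,M^{-1/2}S_j(z)^2\}\dd z .
\end{equation}
Under Assumption~\ref{A2} the right hand side is $O((\log M)^{-2m})$.
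\end{theorem}

Now let $r=d$, with $m=2$ if $V$ is real and $m=3$ otherwise. Suppose that $V(x)$ has exactly one multiple eigenvalue, and that it is double, with eigenspace $\mathcal N$. We write $\lambda_-\le\lambda_+$ for the two eigenvalues that meet. For $\xi\in\R^N$ let $L\xi$ be the traceless part of the compression of $\xi\cdot\nabla V(x)$ to $\mathcal N$. The traceless real symmetric, respectively Hermitian, operators on $\mathcal N$ form a Euclidean space of dimension $m$ in the operator norm. The point $x$ is \emph{conical} if $L$ maps onto this space. Near such a point, block diagonalization shows that $\Sigma$ is a manifold of codimension $m$, with tangent space $\ker L$ at $x$, and that $\gamma\asymp\dist(\cdot,\Sigma)$. The point $(x,p)$ is \emph{transversal} if $x$ is conical and $Lp\ne0$.

A \emph{path} for $\lambda_j$ is a Lipschitz curve $(x_t,p_t)$ with $\dot x=p$ and $|\dot p|\le|\nabla V(x)|$, such that $\dot p=-\nabla\lambda_j(x)$ wherever $x\notin\Sigma$. Paths continue uniquely through transversal points, see Section~\ref{paths}. We denote them by $\Phi^j_tz$.

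\begin{assumption}\label{A3}
Assumption~\ref{A2} holds with $r=d$ and the above $m$. The set $\supp B$ is compact, and during $[0,\tau]$ the paths that start in it meet $\Sigma$ only at transversal points.
\end{assumption}

For instance, if $N=2$ and all crossings are conical, this holds for every $\tau$ as soon as each $h_j$ avoids, on the compact set $\supp B$, the values of $\lambda_j$ at the crossing points.

\begin{theorem}\label{T3}
Under Assumption~\ref{A3},
\[
\Cq(\tau)-\Cm(\tau)=\begin{cases}O(M^{-1/4})&\text{if }m=2,\\ O(M^{-1/2}\log^kM)\ \text{ for some }k&\text{if }m=3.\end{cases}
\]
\end{theorem}

For a transversal point $\zeta=(x,p)$ put $[a](t,\zeta)=a_+(\Phi^+_t\zeta)-a_-(\Phi^-_t\zeta)$, and define $[b]$ in the same way. Here $b_\pm(\Phi^\pm_{-s}\zeta)$ is read as zero unless a path for $\lambda_\pm$ from $\supp B$ reaches $\zeta$ at time $s$. Let $\sigma$ be the surface measure on $\Sigma$.

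\begin{theorem}\label{T4}
Let $V$ be real and let Assumption~\ref{A3} hold. Suppose that the paths from $\supp B$ meet $\Sigma$ at most once during $[0,\tau]$, also when they switch between $\lambda_+$ and $\lambda_-$ at the crossing. Then
\[
\Cq(\tau)=\Cm(\tau)+M^{-1/4}\mathcal K(\tau)+o(M^{-1/4}),
\]
where
\[
\mathcal K(\tau)=-\frac1Z\int_0^\tau\!\!\int_{\Sigma\times\R^N}[a](\tau-s,\zeta)\,[b](-s,\zeta)\,e^{-\beta h_\pm(\zeta)}\frac{|Lp|^{3/2}}{\sqrt{\det LL^*}}\dd\sigma(x)\dd p\dd s .
\]
\end{theorem}

\begin{remark}
The coefficient does not vanish in general. Take $\hat A=\hat B=\Op(a)$ with a scalar $a$ supported near a transversal point. The hypotheses on the paths then hold for small $\tau$. The momenta of $\Phi^+_t\zeta$ and $\Phi_t^-\zeta$ differ by $-2|t|L^*Lp/|Lp|+O(t^2)$ and the positions by $O(t^2)$, so
\[
\mathcal K(\tau)=-\frac{2\tau^3}{3Z}\int\frac{(\nabla_pa\cdot L^*Lp)^2}{\sqrt{|Lp|\det LL^*}}\,e^{-\beta h_\pm}\dd\sigma\dd p+O(\tau^4).
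\]
Thus the order $M^{-1/4}$ in Theorem~\ref{T3} is attained at every conical point.
\end{remark}

\subsection{Structure of the proofs}
The theorems rest on four lemmas. The first counts the trajectories that approach the crossings.

\begin{lemma}\label{L1}
(a) A real-analytic $V$ satisfies Assumption~\ref{A1}. (b) Under Assumption~\ref{A1} almost every trajectory exists for all times. (c) Assumption~\ref{A2} implies that $\Sigma$ has zero $(N-1)$-dimensional measure, and that $|\{z\in K:\delta_j(z)\le t\}|\lesssim t^{m-1}$ for compact $K$.
\end{lemma}

The second propagates one wave packet. Let $z_t$, $t_0\le t\le t_1$, be a trajectory of a branch $(\lambda,P)$ that stays in a fixed compact set, with $t_1-t_0\le\tau$. Let $e_t$ be a unit vector in the range of $P(x_t)$, let $u_t$ be a Schwartz function with $\|u_t\|\le1$, and suppose that
\begin{equation}\label{profile}
\dot e_t=\big(\tfrac{\mathrm d}{\mathrm dt}P(x_t)\big)e_t,\qquad i\partial_tu=-\tfrac12\Delta u+vu,\qquad v=\tfrac12y\cdot\nabla^2\lambda(x_t)y .
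\end{equation}
Put $\ly=(1+|y|^2)^{1/2}$, $q_t=1+\|\ly^5u_t\|^{1/5}$ and $\ell_t=\|\ly\nabla u_t\|$.

\begin{lemma}\label{L2}
If $\gamma_t\in(0,1]$ is a lower bound for the distance from $\lambda(x_t)$ to the other eigenvalues, then for some real $\phi$
\[
\big\|U_{t_1-t_0}T_{z_{t_0}}(u_{t_0}e_{t_0})-e^{i\phi}T_{z_{t_1}}(u_{t_1}e_{t_1})\big\|
\lesssim\se\Big(\sup_t\frac{q_t}{\gamma_t}+\int_{t_0}^{t_1}\Big(\frac{q_t^3}{\gamma_t^2}+\frac{\ell_t}{\gamma_t}\Big)\dd t\Big).
\]
For a fixed profile and a fixed trajectory that avoids $\Sigma_*$ and satisfies $x_t\notin\Sigma$ for almost all $t$, the left hand side tends to zero with $\ep$.
\end{lemma}

The third is the error representation. Let $E_j(z)=\sum_e\langle\varphi_ze,(\hat A_\tau-a^j_\tau(z))\varphi_ze\rangle$, summed over an orthonormal basis of the range of $P_j(x)$.

\begin{lemma}\label{L3}
Let Assumption~\ref{A1} hold and let $K$ be a compact neighbourhood of $\supp B$. Then $|E_j|\lesssim\min\{1,\ep S_j^2\}$ on $K$, and
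\[
\Big|Z(\Cq-\Cm)-\sum_j\int f_jE_j\dd z\Big|\lesssim\sum_j\int_K\min\{1,\se/\gamma(x)\}\min\{1,\se S_j(z)\}\dd z .
\]
\end{lemma}

The fourth describes transversal passages.

\begin{lemma}\label{L4}
(a) Under Assumption~\ref{A3} there are a compact neighbourhood $K$ of $\supp B$ and an integer $n$ with the following properties. Paths from $z\in K$ are unique and continuous in $z$. For each of them, $[0,\tau]$ splits into at most $n$ intervals, and each interval contains a time $s$ such that $\gamma(x_t)\gtrsim\delta_j(z)+|t-s|$ on it. If the paths from $\supp B$ meet $\Sigma$ at most once, then $n=1$.

(b) Suppose that $|\ddot Q|\lesssim|Q|/(\delta+|t-s|)$, with $0<\delta\le1$, on an interval of length at most $\tau$ that contains $s$, and that $|Q|+|\dot Q|\le1$ at its left end. Put $\Lambda=\log(2/\delta)$. Then $|\dot Q|\lesssim\Lambda$ and
\[
|Q_t|\lesssim1,\quad|\dot Q_t|\lesssim1+|\log(s-t)|\quad(t<s),\qquad\quad|Q_t-Q_s|\lesssim\Lambda(t-s)\quad(t>s).
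\]
\end{lemma}

Theorems~\ref{T1} and~\ref{T2} use the first three lemmas. For real $V$, repeated passages would cost logarithmic factors in \eqref{apost}. To avoid them, the proof of Theorem~\ref{T3} propagates the whole ensemble in the trace norm. Theorem~\ref{T4} follows from Lemma~\ref{L3} by dominated convergence in the rescaled distance to $\Sigma$.

\section{Proofs}

\subsection{Proof of Lemma~\ref{L1}}
(a) The analytic function $D=\det(\tr V^{i+k})_{0\le i,k<r}$ is the sum of the squared Vandermonde determinants of all selections of $r$ eigenvalues. Hence $\Sigma=\{D=0\}$ and $D\not\equiv0$. So $\Sigma$ is a null set, and it is covered by the countably many analytic hypersurfaces $\{\partial^\alpha D=0,\ \nabla\partial^\alpha D\ne0\}$. It suffices to show that $V=\sum\mu_k\tilde P_k$, with analytic terms, near almost every point of an analytic hypersurface $Y$. Indeed, merging the terms with identical $\mu_k$ then leaves exactly $r$ terms, because $\Sigma$ is null.

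We use induction on $d$. We may assume that $Y=\{x_N=0\}$ in local coordinates and that $V$ is traceless. Unless $V\equiv0$, we have $V=x_N^nV'$ with $V'$ analytic and $V'|_Y\not\equiv0$. At almost every point of $Y$ the traceless matrix $V'$ has at least two distinct eigenvalues. Near such a point it splits analytically into two smaller blocks, to which the induction hypothesis applies.

(b) By conservation of energy, trajectories from a compact set $K$ have bounded position and speed. Let $Y_t$ be the $t$-neighbourhood of a set $Y$, with $t\le1$. A trajectory that meets $Y$ during $[0,\tau]$ either starts in $Y_t$ or has spent a time $\gtrsim t$ in $Y_t$. By Liouville's theorem, the initial points in $K$ of such trajectories have measure $\lesssim|Y_t|/t$. For a ball $Y$ of radius $t$ this is $\lesssim t^{N-1}$. A trajectory can cease to exist only by converging to $\Sigma_*$, and bounded parts of $\Sigma_*$ are covered by open balls with $\sum t_i^{N-1}$ arbitrarily small.

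(c) Let $Y$ be the intersection of $\{\gamma\le t\}$ with a large ball. Then $\gamma\lesssim t$ on $Y_t$, so $|Y_t|\lesssim t^m$. The bound in (b) gives the second claim. Moreover $Y$ is covered by $O(t^{m-N})$ balls of radius $t$, which gives the first. \qed

\subsection{Proof of Lemma~\ref{L2}}\leavevmode

\step{Step 1. Error representation.}
Let $\ep\dot\phi=|p_t|^2/2-\lambda(x_t)$. The function $e^{i\phi}T_{z_t}\Psi_t$ solves the Schr\"odinger equation if and only if
\begin{equation}\label{frame}
i\partial_t\Psi=-\tfrac12\Delta\Psi+\ep^{-1}\big(V(x_t+\se y)-\lambda(x_t)-\se\,y\cdot\nabla\lambda(x_t)\big)\Psi .
\end{equation}
By Duhamel's principle, the error of an approximate solution is at most the time integral of the norm of its residual. The potential in \eqref{frame} is $\ep^{-1}V_0+\ep^{-1/2}V_1+V_2+O(\se|y|^3)$, where
\[
V_0=V-\lambda,\qquad V_1=y\cdot\nabla(V-\lambda),\qquad V_2=\tfrac12y\cdot\nabla^2V\,y
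\]
are evaluated at $x_t$. Let $R$ be the reduced resolvent. Differentiating $(V-\lambda)P=0$ once and twice gives $PV_1P=0$ and $P(V_2-V_1RV_1)P=vP$. Also $Pe=e$ and $P\dot e=0$. We take
\[
\Psi=ug,\qquad g=e+\se g_1+\ep g_2,\qquad g_1=-RV_1e,\qquad g_2=R(i\dot e-V_1g_1-V_2e).
\]
By these identities and \eqref{profile}, the terms of order $\ep^{-1}$, $\ep^{-1/2}$ and $1$ cancel. The residual is
\begin{align*}
&\se\,u\,(vg_1+i\dot g_1-V_1g_2-V_2g_1)+\ep u\,(vg_2+i\dot g_2+\tfrac12\Delta g_2-V_2g_2)\\
&\qquad+\nabla u\cdot\nabla(\se g_1+\ep g_2)+O(\se|y|^3|ug|).
\end{align*}

\step{Step 2. Estimation of the remainder.}
The bounds \eqref{der} hold for this branch with $\gamma=\gamma_t$. They give $|v|\lesssim|y|^2/\gamma$ and
\[
|g_k|+\gamma|\dot g_k|+\ly|\nabla g_k|+\ly^2|\Delta g_k|\lesssim\ly^k\gamma^{-k},\qquad k=1,2 .
\]
With $\kappa=\se\ly/\gamma$ we thus have $|g-e|\lesssim\kappa+\kappa^2$, and the residual is
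\[
\lesssim\gamma^{-1}\ly^2(\kappa+\kappa^3)|u|+\se\gamma^{-1}(1+\kappa)|\nabla u| .
\]
We may assume that $\se q_t\le\gamma_t$ for all $t$, since the claim is trivial otherwise. H\"older's inequality gives $\|\ly^ku\|\le q^k$ for $k\le5$. Hence the residual has norm $\lesssim\se(q^3/\gamma^2+\ell/\gamma)$, and $\|u(g-e)\|\lesssim\se q/\gamma$. This proves the estimate.

\step{Step 3. Vanishing gap.}
The times with $x_t\in\Sigma$ form a compact null set. Cover it by finitely many open intervals of total length $\eta$. On these intervals use $g=e+\se(y\cdot\nabla P)e$, which is well defined because the branch is smooth. The terms of order $\ep^{-1}$ and $\ep^{-1/2}$ still cancel, and the residual is bounded independently of $\ep$ and $\eta$. On the remaining intervals Step~2 applies. The total error is $O(\eta)+O_\eta(\se)$, and $\eta$ is arbitrary. \qed

\subsection{Proof of Lemma~\ref{L3}}\leavevmode

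\step{Step 1. Means and variances.}
Call a bounded self-adjoint operator $X$ \emph{$(c,\nu)$-sharp} at a unit vector $\psi$ if
\[
\|(X-c)\psi\|\lesssim\nu\qquad\text{and}\qquad|\langle\psi,(X-c)\psi\rangle|\lesssim\nu^2 .
\]
Here $X$ and $c$ are bounded uniformly in $\ep$, so we may replace $\nu$ by $\min\{1,\nu\}$. The property persists when $\psi$ is changed by $O(\nu)$. If $X_i$ is $(c_i,\nu_i)$-sharp for each $i$, expanding $\prod(c_i+(X_i-c_i))$ gives
\begin{equation}\label{prod}
\langle\psi,X_1\cdots X_n\psi\rangle=\prod_ic_i+\sum_i\langle\psi,(X_i-c_i)\psi\rangle\prod_{l\ne i}c_l+O\Big(\sum_{i\ne l}\nu_i\nu_l\Big).
\end{equation}
In particular, a self-adjoint product of sharp operators is sharp.

Let $\psi=T_z(ue)$ with $P_j(x)e=e$. The operator $T_z^*\Op(A)T_z$ is the Weyl quantization, with parameter $1$, of $Y\mapsto A(z+\se Y)$. Expand this symbol to first or second order, move the factors $Y$ onto $u$, and bound the remaining coefficients by the Calder\'on--Vaillancourt theorem \cite[Thm.~4.23]{Zw}. For the factors $P_k$ use \eqref{lip}. For both forms in \eqref{obs} this gives
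\begin{equation}\label{sharp}
\|(\hat A-a_j(z))\psi\|\lesssim\nu:=\se\big(\|u\|+\|\nabla u\|+\|yu\|/\gamma(x)\big).
\end{equation}
If $u$ is even and normalized, then $\hat A$ and each of its factors are sharp at $\psi$ with this $\nu$. Indeed, the linear term of the expansion has mean zero, and $\langle\psi,(P_k-c)\psi\rangle=\pm\|(P_k-c)\psi\|^2$ for $c\in\{0,1\}$.

For $z\in K$ we have $\|(\hat H-h_j)\varphi_ze\|\lesssim\se$ and $|\langle\varphi_ze,(\hat H-h_j)\varphi_ze\rangle|\lesssim\ep$. The spectral theorem and Taylor's formula for $E\mapsto e^{-\beta E}$ on a half-line show that
\begin{equation}\label{gibbs}
\hat G\text{ is }(e^{-\beta h_j(z)},\se)\text{-sharp at }\varphi_ze .
\end{equation}

\step{Step 2. Propagation.}
Suppose $S_j(z)<\infty$, and let $u_t$ solve \eqref{profile} with the initial value $u_0$. The function $u_t$ is even. The Heisenberg evolution of $(y,-i\nabla)$ under \eqref{profile} is linear, with the matrix $\partial z_t/\partial z$ whose rows are $Q_t$ and $\dot Q_t$. Put $D=1+\int_0^\tau(1+|Q|)\gamma^{-1}\dd t$. Since $\ddot Q=-\nabla^2\lambda_jQ$, we have
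\[
|Q|+|\dot Q|\lesssim D,\qquad q_t\lesssim1+|Q_t|,\qquad\ell_t\lesssim(1+|Q_t|)D,\qquad\|\nabla u_t\|\lesssim D .
\]
Cauchy's inequality gives $D^2\lesssim S_j$, so that $\int\ell_t/\gamma\dd t\lesssim S_j$. Integrating the time derivative of $(1+|Q|)/\gamma$ gives $\sup q_t/\gamma\lesssim S_j$. By Lemma~\ref{L2} and Step~1, $\hat A_\tau$ is $(a^j_\tau(z),\se S_j)$-sharp at $\varphi_ze$. This proves the bound on $E_j$, which is trivial when $S_j=\infty$.

\step{Step 3. Evaluation of the trace.}
The numerator of \eqref{Cq} is $2\,\mathrm{Re}\Tr(\hat A_\tau\hat G\hat B)$. For the second form in \eqref{obs} we write the trace as $\sum_k\Tr(P_k\hat A_\tau\hat GP_k\Op(b_k))$. In both cases the rightmost factor has a symbol supported in $\supp B$. Outside $K$ it maps $\varphi_ze$ to a vector of norm $O(\ep^n(1+|z|)^{-n})$ for every $n$, so only $K$ matters in \eqref{trace}. On $K$ all factors except $\hat A_\tau$ are sharp with $\nu=\min\{1,\se/\gamma(x)\}$. Since $S_j\ge1/\gamma(x)\ge1$, the claim follows from \eqref{prod} and Lemma~\ref{LZ0}. \qed

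\subsection{Proofs of Theorems~\ref{T1} and \ref{T2}}
By Lemma~\ref{L1}, Liouville's theorem and Fubini's theorem, almost every trajectory avoids $\Sigma_*$ and lies outside $\Sigma$ at $t=0$, at $t=\tau$ and at almost all other times. For such $z$, Lemma~\ref{L2}, \eqref{sharp} and \eqref{gibbs} give
\[
\langle\varphi_ze,\hat A_\tau\hat B\hat G\varphi_ze\rangle\to a^j_\tau(z)f_j(z).
\]
Dominated convergence treats the integral \eqref{trace} over any compact set $K$. Put $\Theta=(2\pi\ep)^{-N}\int_{K^c}\Pi_z\dd z$, so that $0\le\Theta\le1$. The rest of the integral is
\[
(2\pi\ep)^N|\Tr(\Theta\hat A_\tau\hat B\hat G)|\le\|\hat A\|\|\hat B\|\,(2\pi\ep)^N(\Tr\Theta\hat G)^{1/2}(\Tr\hat G)^{1/2}.
\]
By Lemma~\ref{LZ0} and \eqref{gibbs}, $(2\pi\ep)^N\Tr\Theta\hat G\to\int_{K^c}\tr e^{-\beta H}\dd z$, which is small for large $K$. This proves Theorem~\ref{T1}.

The estimate \eqref{apost} is immediate from Lemma~\ref{L3}. Under Assumption~\ref{A2} put $I(z)=\int_0^\tau\dd t/\gamma(x_t)$. For $\omega\ge1$, the logarithmic derivative of $\omega|Q|+|\dot Q|$ is at most $\omega+C/(\omega\gamma)$. The choice $\omega=1+\sqrt I$ gives
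\[
|Q_t|\lesssim e^{C\sqrt I},\qquad S_j\lesssim\delta_j^{-2}e^{3C\sqrt I}.
\]
Assumption~\ref{A2} implies $\int_F\gamma^{-1}\dd z\lesssim|F|^{1-1/m}$ for subsets $F$ of a fixed compact set. For $F=\{z\in K:I>t\}$, Liouville's theorem therefore gives $t|F|\le\int_FI\dd z\lesssim|F|^{1-1/m}$, that is, $|F|\lesssim t^{-m}$.

For small $c>0$ we have $\ep S_j^2\lesssim\se$ unless $\delta_j<\ep^{1/16}$ or $I>c\log^2\ep$. By Lemma~\ref{L1}(c) and the bound on $|F|$, these exceptions have measure $O(|\log\ep|^{-2m})$. This proves Theorem~\ref{T2}. \qed

\subsection{Proof of Lemma~\ref{L4}}\label{paths}
(a) Locally uniform limits of paths are paths. By Lemma~\ref{L1} and the Arzel\`a--Ascoli theorem there is thus a path through every point. Along a path near a transversal point,
\begin{equation}\label{convex}
\frac{\mathrm d^2}{\mathrm dt^2}\dist(x_t,\Sigma)^2=2|p_\perp|^2+O(\dist(x_t,\Sigma))\ge c>0,
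\end{equation}
where $p_\perp$ is the component of $p$ normal to $\Sigma$. So two paths through the same transversal point at $t=0$ both satisfy $\gamma\gtrsim|t|$ for small $t$. By \eqref{lip} the bounded function $D(t)=|x_t-x_t'|/|t|$ obeys $D(t)\lesssim|\int_0^tD|$, and hence it vanishes. This is the unique continuation, in both time directions.

A path from $\supp B$ is therefore unique and has finitely many crossing times in $[0,\tau]$. By Arzel\`a--Ascoli, all paths from nearby points are uniformly close to it, so they too meet $\Sigma$ only transversally. Near each crossing time, \eqref{convex} gives $\gamma(x_t)\gtrsim|t-s|$, where $s$ minimizes the distance to $\Sigma$ on that part of $[0,\tau]$. Elsewhere $\gamma\gtrsim1$, and always $\gamma\ge\delta_j$. A finite covering of $\supp B$ completes the proof.

(b) For $t\le s$ we have $|Q_t|\lesssim1+\int^t\frac{t-t'}{s-t'}|Q_{t'}|\dd t'$, and the kernel is at most $1$. Gronwall's inequality gives $|Q|\lesssim1$, and integration of $\ddot Q$ gives the bounds on $\dot Q$. For $t>s$, both $|\dot Q_t|$ and $D(t)=|Q_t-Q_s|/(t-s)$ are at most
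\[
|\dot Q_s|+\int_s^t|\ddot Q|\dd t'\lesssim\Lambda+\int_s^tD\dd t' ,
\]
and Gronwall's inequality applies again. \qed

\subsection{Proof of Theorem~\ref{T3}}
Take $K$ and $n$ from Lemma~\ref{L4} and put $\Lambda(z)=\log(2/\delta_j(z))$. The lemma gives $|Q_t|\lesssim\Lambda^n$ and $S_j\lesssim\Lambda^{3n}/\delta_j$. If $m=3$, then \eqref{apost} and Lemma~\ref{L1}(c), summed over dyadic values of $\delta_j$, give the error $O(\ep|\log\ep|^{6n+1})$. From now on $m=2$. We fix $j$, drop the index, and put $w=1/(\gamma+\se)$.

\step{Step 1. The transported density.}
The function $f=be^{-\beta h}$ is Lipschitz. For the first form in \eqref{obs} this holds because $\nabla b\,P=P\nabla BP$ outside $\Sigma$, a closed set of zero $(N-1)$-dimensional measure. Let $f_t=f\circ\Phi_t^{-1}$ on $\Phi_tK$ and $f_t=0$ elsewhere. This function is constant along all paths. By \eqref{lip}, Lemma~\ref{L4}(b) applies to the difference of two paths, backward in time. Hence
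\[
|f_t(z')-f_t(\Phi_tz)|\lesssim\Lambda(z)^n|z'-\Phi_tz|\qquad\text{for }z\in K\text{ and all }z' .
\]
Since $\Lambda^n\in L^3(K)$ by Lemma~\ref{L1}(c), the difference quotients of $f_t$ are bounded in $L^3$. So $f_t$ is bounded in $W^{1,3}$. Assumption~\ref{A2} gives $\int w^{3/2}\lesssim1$ and $\int w^3\lesssim\ep^{-1/2}$ on compact sets. Therefore
\begin{equation}\label{budget}
\int\big(\se\,w|\nabla f_t|+\ep w^3|f_t|\big)\dd z\lesssim\se,\qquad0\le t\le\tau .
\end{equation}

\step{Step 2. Error representation.}
Choose $\chi\in C_c^\infty$ with $|\partial^\alpha\chi|\lesssim\ep^{-|\alpha|/2}$. Let $\chi=0$ where $\gamma<\se$, and $\chi=1$ where $\gamma>3\se$ inside a fixed large ball. Outside that ball all the Gaussians below are exponentially small, and we disregard this region. Put $\hat h=\hat p^2/2+\lambda$, $\mathcal P=\chi P$ and
\[
W=\mathcal P+\ep\sum_kW_k\hat p_k,\qquad W_k=i\chi R\,\partial_kP .
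\]
By \eqref{der}, $|\partial^\alpha\mathcal P|\lesssim w^{|\alpha|}$, $|\partial^\alpha W_k|\lesssim w^{2+|\alpha|}$ and $|\nabla\chi|\lesssim\ep w^3$. We have
\[
\hat HW-W\hat h=[\hat h,W]+i\ep\chi(1-P)\nabla P\cdot\hat p .
\]
Computing the commutator, we find
\begin{equation}\label{inter}
\mathcal E:=\frac i\ep(\hat HW-W\hat h)=F\cdot\hat p+\mathcal E',\qquad F=\chi P\nabla P ,
\end{equation}
where, with summation over $k$ and $l$,
\[
\mathcal E'=P\nabla\chi\cdot\hat p-\tfrac{i\ep}2\Delta\mathcal P+\ep\,\partial_lW_k\,\hat p_l\hat p_k-\tfrac{i\ep^2}2\Delta W_k\,\hat p_k-\ep W_k\partial_k\lambda .
\]
The coefficients of $\mathcal E'$ are $O(\ep w^3)$, while $|F|\lesssim w$ and $F\mathcal P=0$. Define
\[
Y_t=(2\pi\ep)^{-N}\int f_t(z)\Pi_z\dd z=(2\pi\ep)^{-N}\int f(z)\Pi_{\Phi_tz}\dd z,\qquad X_t=WY_tW^* .
\]
Then
\begin{equation}\label{res}
\dot X+\frac i\ep[\hat H,X]=W\Big(\dot Y+\frac i\ep[\hat h,Y]\Big)W^*+\mathcal EYW^*+WY\mathcal E^* .
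\end{equation}

\step{Step 3. Estimation of the remainder.}
We use the norm $\|X\|_*=(2\pi\ep)^N\Tr|X|$ and show that \eqref{res} is bounded in this norm by the left hand side of \eqref{budget}. Each term will be an integral of operators $Y'\Pi_zY''$, whose trace norm is at most $\sum_e\|Y'\varphi_ze\|\|Y''^*\varphi_ze\|$. On $\varphi_z$, each factor $\hat x-x$ or $\hat p-p$ gives a factor $\se$. A factor $w(\hat x)$ can be replaced by $w(x)$, because $w(x')\lesssim w(x)(1+|x'-x|/\se)$. We also use $\|W\psi\|\lesssim\|\psi\|+\|\hat p\psi\|$ and
\begin{equation}\label{ibp}
\nabla_x\Pi_z=-\frac i\ep[\hat p,\Pi_z],\qquad\nabla_p\Pi_z=\frac i\ep[\hat x,\Pi_z].
\end{equation}

By \eqref{ibp},
\[
\dot Y+\frac i\ep[\hat h,Y]=(2\pi\ep)^{-N}\int f_t\,\frac i\ep\Big[\tfrac12|\hat p-p|^2+\lambda(\hat x)-\lambda(x)-\nabla\lambda(x)\cdot(\hat x-x),\,\Pi_z\Big]\dd z .
\]
The kinetic term equals $-\frac12\nabla_x\cdot\big((\hat p-p)\Pi_z+\Pi_z(\hat p-p)\big)$. After integration by parts it contributes $\se|\nabla f_t|$.

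Where $\gamma(x)\ge\se$, we split off from the potential term the Taylor terms of $\lambda$ of degrees $2$ and $3$, whose coefficients are $O(w)$ and $O(w^2)$ and do not depend on $p$. By \eqref{ibp}, $\frac i\ep[(\hat x-x)^\alpha,\Pi_z]$ is a sum of $p$-derivatives of operators $(\hat x-x)^{\alpha'}\Pi_z(\hat x-x)^{\alpha''}$ with $|\alpha'|+|\alpha''|=|\alpha|-1$. After integration by parts these terms contribute $(\se w+\ep w^2)|\nabla f_t|\lesssim\se w|\nabla f_t|$.

Denote what is left of the potential term by $\lambda_{\rm rem}$. If $\gamma(x)\ge\se$, the argument for \eqref{lip} gives
\[
|\lambda_{\rm rem}(x')|\lesssim w(x)^3|x'-x|^4,\qquad|\nabla\lambda_{\rm rem}(x')|\lesssim w(x)^3|x'-x|^3 .
\]
If $\gamma(x)<\se$, we use $|\nabla\lambda_{\rm rem}(x')|\lesssim1+|x'-x|$ and $\se\asymp\ep^2w^3$. In both cases $\|\lambda_{\rm rem}\varphi_z\|+\|\hat p\lambda_{\rm rem}\varphi_z\|\lesssim\ep^2w^3$, so this term contributes $\ep w^3|f_t|$.

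The last two terms of \eqref{res} are adjoint to each other. By \eqref{inter}, $\mathcal EYW^*$ equals $F\cdot\hat p\,Y\mathcal P$ up to terms that contribute $\ep w^3|f_t|$. Since $F\mathcal P=0$,
\[
F\cdot\hat p\,Y\mathcal P=F\cdot\hat p\,[Y,\mathcal P]-i\ep(F\cdot\nabla\mathcal P)Y ,
\]
and the last term contributes $\ep w^2|f_t|$. In $[\Pi_z,\mathcal P]$ we expand $\mathcal P$ around $x$. The constant term drops out. The linear term is $i\ep\nabla\mathcal P(x)\cdot\nabla_p\Pi_z$, and after integration by parts it contributes $\ep w^2|\nabla f_t|$. The quadratic remainder contributes $w\cdot\ep w^2|f_t|$. Now \eqref{budget} and Duhamel's principle give
\[
\|U_\tau X_0U_\tau^*-X_\tau\|_*\lesssim\se .
\]

\step{Step 4. Evaluation of the trace.}
By \eqref{lip}, $\|(W-P(x))\varphi_ze\|\lesssim\se\,w(x)$ for every unit vector $e$, and $w$ has a bounded integral over compact sets. Insert the resolution of the identity in $\hat G\hat B$, immediately to the right of the Weyl operator. As in the proof of Lemma~\ref{L3}, only $z\in K$ matters, and \eqref{sharp} and \eqref{gibbs} give
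\[
\Big\|\hat G\hat B-\sum_jX^j_0\Big\|_*\lesssim\se .
\]
In the same way $(2\pi\ep)^N\Tr(\hat AX^j_\tau)=\int a^j_\tau f_j\dd z+O(\se)$. Since $\Tr(\hat A_\tau\hat G\hat B)=\Tr(\hat AU_\tau\hat G\hat BU_\tau^*)$, Step~3 and Lemma~\ref{LZ0} complete the proof. \qed

\subsection{Proof of Theorem~\ref{T4}}
We use the Landau--Zener formula \cite{Ze} in the following form. Let $\xi_0$ and $\xi_1\ne0$ be traceless real symmetric $2\times2$ matrices, and let $\varrho$ be the distance from $0$ to the line $\xi_0+\R\xi_1$. Under $i\partial_\theta\psi=(\xi_0+\theta\xi_1)\psi$, the probability of passing from the upper eigenvector at $\theta=-R$ to the lower one at $\theta=R$, or conversely, tends to $\exp(-\pi\varrho^2/|\xi_1|)$ as $R\to\infty$.

\step{Step 1. Error representation.}
Lemma~\ref{L4}, with $n=1$, gives $|Q_t|\lesssim1+|t-s|\log(2/\delta_j)$ and hence $S_j\lesssim1/\delta_j$. Thus $|E_j|\lesssim\min\{1,\ep/\delta_j^2\}$. Moreover
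\[
\int_K\min\{1,\ep S_j^2\}\dd z\lesssim\se,\qquad\int_K\min\{1,\ep/\gamma^2\}\dd z\lesssim\ep|\log\ep| .
\]
By Cauchy's inequality the remainder in Lemma~\ref{L3} is $o(\se)$.

Fix a small $\rho_0>0$. Consider first the $z\in K$ for which $\dist(x_t,\Sigma)$ has no local minimum below $\rho_0$ in $(0,\tau)$. They satisfy $\delta_j\gtrsim\min\{\gamma(x_0),\gamma(x_\tau)\}$, so they contribute $O(\ep|\log\ep|)$ to $\int f_jE_j$.

For the other $z$, \eqref{convex} shows that this minimum is global and is attained at a unique time $s$. At that time $z_s=(x+\rho\omega,p)$. Here $\zeta=(x,p)$ lies in a compact set of transversal points, $\omega$ is a unit normal to $\Sigma$ at $x$ that is orthogonal to $p$, and $|\rho|\asymp\delta_j$. By Liouville's theorem, $\mathrm dz$ is $\mathrm ds$ times the flux through this hypersurface:
\[
\mathrm dz=(|p_\perp|+O(\rho))\dd\rho\dd\sigma(x)\dd p\dd s .
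\]
Substitute $\rho=\se\,\eta$. The integrand of $\ep^{-1/2}\int f_jE_j$ is then dominated by $C\min\{1,\eta^{-2}\}$, and it remains to find its limit for fixed $s$, $\zeta$ and $\eta\ne0$.

The limit is zero unless a path for $\lambda_j$ from $\supp B$ reaches $\zeta$ at time $s$. Suppose that one does. The trajectories then converge to it, and $f_j(z)\to b_j(\Phi^j_{-s}\zeta)e^{-\beta h_j(\zeta)}$. If $\lambda_j$ is not one of $\lambda_\pm$, it stays isolated along the path, and $E_j\to0$ by Lemma~\ref{L2}. So let $\{j,j'\}=\{+,-\}$. We fix a large $R$ and put $t_\pm=s\pm R\se$ and $\Lambda=|\log\ep|$. Below, $o(1)$ refers to $\ep\to0$ with $R$ fixed, and constants depend on $R$ only where this is indicated.

\step{Step 2. The incoming packet.}
On $[0,t_-]$ we have $\gamma\gtrsim s-t$. Lemma~\ref{L4}(b) gives $q_t\lesssim1$ and $\ell_t\lesssim\Lambda$. By Lemma~\ref{L2}, up to a phase,
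\[
U_{t_-}\varphi_ze=T_{z_{t_-}}(u\,e_{t_-})+O(1/R)+o(1).
\]
Each Schwartz seminorm of $u$ is $O(\Lambda^C)$, and $|u|^2$ is the centred Gaussian density with covariance $\frac12Q_{t_-}Q_{t_-}^T$. For $t<s$ the matrices $Q_t$ converge to those of the limiting path, and $|\dot Q_t|\lesssim1+|\log(s-t)|$ uniformly in $\ep$. So $|u|^2\dd y$ converges weakly to a probability measure $\mu$ that depends on neither $\eta$ nor $R$.

\step{Step 3. The crossing.}
Put $t=s+\se\,\theta$ with $|\theta|\le R$. Then $x_t=x+\se(\eta\omega+\theta p)+O_R(\ep)$, and \eqref{frame} becomes
\[
i\partial_\theta\Psi=\big(\ep^{-1/2}V_0+V'+\alpha\big)\Psi-\tfrac\se2\Delta\Psi+O_R(\se\ly^2)\Psi .
\]
Here $V_0=V(x)-\lambda_\pm(x)$ and $V'=(\eta\omega+y+\theta p)\cdot\nabla V(x)$, while $\alpha$ is a real scalar, affine in $y$, with coefficients $O_R(1)$.

By first order perturbation theory, the eigenvectors of $V(x_{t_\pm})$ for the two crossing eigenvalues converge, up to sign, to those of $L(\eta\omega\pm Rp)$. Let $\psi(\theta,y)\in\mathcal N$ solve
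\[
i\partial_\theta\psi=L(\eta\omega+y+\theta p)\psi ,
\]
starting at $\theta=-R$ from the eigenvector of $L(\eta\omega-Rp)$ that corresponds to $j$. All its $y$-derivatives are $O_R(1)$. Put
\[
\Psi_0=e^{i\vartheta}u\psi,\qquad\Psi_1=-V_0^{-1}(1-P_{\mathcal N})V'\Psi_0 ,
\]
where $P_{\mathcal N}$ projects onto $\mathcal N$ and $\vartheta=-\int_{-R}^\theta\big(\alpha+\frac12\tr(P_{\mathcal N}V')\big)\dd\theta'$ is affine in $y$. The terms of order $\ep^{-1/2}$ and $1$ cancel, so $\Psi_0+\se\Psi_1$ has a residual of norm $O_R(\se\Lambda^C)$. Hence, up to a phase,
\[
U_{t_+}\varphi_ze=\sum_{k=j,j'}T_{z_{t_+}}(u^ke^k)+O(1/R)+o(1),\qquad u^k=e^{i\vartheta}c_ku .
\]
Here the $e^k$ are the eigenvectors of $V(x_{t_+})$. The $c_k(y)$ are the components of $\psi(R,y)$ in the eigenbasis of $L(\eta\omega+Rp)$, so that $|c_j|^2+|c_{j'}|^2=1$.

\step{Step 4. The outgoing packets.}
Propagate the $k$th term along the trajectory for $\lambda_k$ that starts from $z_{t_+}$ at time $t_+$. This trajectory converges to $\Phi^k_{t-s}\zeta$, which by assumption does not return to $\Sigma$. So $\gamma\gtrsim t-s$ on $[t_+,\tau]$. By Lemma~\ref{L4}(b), the Heisenberg evolution of $y$ under \eqref{profile} is $y$ plus a linear form in $(y,-i\nabla)$ with coefficients $O((t-t_+)\Lambda)$. That of $-i\nabla$ has coefficients $O(\Lambda)$. Since $|u^k|\le|u|$, it follows that
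\[
q_t\le C+C_R\Lambda^C(t-s)^{1/5},\qquad\ell_t\le C_R\Lambda^C .
\]
The error in Lemma~\ref{L2} is therefore $O(1/R)+o(1)$. By \eqref{sharp}, $\hat A$ acts on the resulting packet as the scalar $a_k(\Phi^k_{\tau-s}\zeta)$, up to $o(1)$. The two terms are orthogonal at time $t_+$, and so are their exact evolutions. Consequently
\[
E_j=\big(a_{j'}(\Phi^{j'}_{\tau-s}\zeta)-a_j(\Phi^j_{\tau-s}\zeta)\big)\int|c_{j'}|^2\dd\mu+O(1/R)+o(1).
\]

\step{Step 5. Evaluation of the integral.}
Let first $\ep\to0$ and then $R\to\infty$. The eigenvectors of $L(\eta\omega+y\pm Rp)$ have limits that do not depend on $y$. So the Landau--Zener formula gives
\[
\int|c_{j'}|^2\dd\mu\to\int e^{-\pi\varrho(\eta,y)^2/|Lp|}\dd\mu(y),\qquad\varrho(\eta,y)=\frac{|Lp\wedge L(\eta\omega+y)|}{|Lp|}.
\]
For fixed $y$, $\varrho$ is the modulus of an affine function of $\eta$, with slope $|p_\perp|\sqrt{\det LL^*}/|Lp|$. Therefore, whatever $\mu$ is,
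\[
|p_\perp|\int_\R\int e^{-\pi\varrho^2/|Lp|}\dd\mu(y)\dd\eta=\frac{|Lp|^{3/2}}{\sqrt{\det LL^*}}.
\]
The contributions of $j=+$ and $j=-$ carry the factors $b_+(a_--a_+)$ and $b_-(a_+-a_-)$, whose sum is $-[a][b]$. This is the formula for $\mathcal K$. \qed

\appendix
\section{Can the condition on the crossing set be removed?}\label{app}
For smooth potentials the answer is no, and Theorem~\ref{T1} cannot be given a rate. Below, $d=2$, $\tau=\pi$, and $\sigma_1,\sigma_3$ are the real Pauli matrices.

\begin{proposition}
(a) There are a smooth $V$ on $\R$ with $\Sigma=\{0\}$ and observables for which $\Cq(\pi)$ has no limit as $M\to\infty$.

(b) For every function $\kappa(M)\to0$ there are a smooth $V$ on $\R^2$ with $\Sigma=\{0\}$ and observables such that $\Cq(\pi)-\Cm(\pi)\ge\kappa(M)$ for all large $M$.
\end{proposition}

\begin{proof}
(a) Let $V=x^2/2+V'(x)$, where $V'$ is smooth, real symmetric and traceless. We require that $V'=c\sigma_3$ for $|x|\ge1/2$, that $V'$ vanishes to infinite order at $0$, and that $\sup|\partial_xV'|<\eta$. For fixed $0<c\ll\eta\ll1$ these $V'$ form a nonempty Baire space in the $C^\infty$ topology. With $P=(1+\sigma_3)/2$ take $\hat B=\Op(b)P$ and $\hat A=\chi(x)P$. Here $b\ge0$ is nonzero and supported near $(-2,0)$, and $\chi\in C_c^\infty((1/2,\infty))$ equals $1$ on $[1,3]$.

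Call $V'$ of type I or type II if it vanishes only at $0$, and near $0$ it is a positive multiple of $e^{-1/x^2}\sigma_3$ or of $\operatorname{sign}(x)e^{-1/x^2}\sigma_3$, respectively. Both types are dense. Indeed, by flatness a small change near $0$ produces either local form. The remaining zeros are removed by adding $\psi(x)\xi$, where $\psi$ is a cutoff that is positive on the rest of $(-1/2,1/2)$ and $\xi$ is a small traceless matrix outside the curve $-V'/\psi$, which is a null set.

For both types every point is regular, and the trajectories from $\supp b$ pass $0$ once and end in $[1,3]$. For type I they stay on the upper eigenvalue, so $\Cm\ge c_0>0$ uniformly in $V'$. For type II they pass to the lower one, so $\Cm=0$. For fixed $M$, $\Cq$ is continuous in $V'$. By Theorem~\ref{T1}, for each $n$ the following three conditions therefore define dense open sets:
\begin{itemize}
\item $\Cq>2c_0/3$ for some $M>n$;
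\item $\Cq<c_0/3$ for some $M>n$;
\item $V'(x)\ne0$ for $|x|\ge1/n$.
\end{itemize}
By Baire's theorem some $V'$ belongs to all of them.

(b) Put $\varrho(\ep)^2=\ep^{1/4}+\sup_{M\ge\ep^{-2}}|\kappa(M)|^{1/2}$, which tends to zero. Choose $g\in C_b^\infty(\R)$ with $g(0)=0$ and $g>0$ elsewhere, such that $g(t)\le\ep^2$ whenever $|t|\le2\varrho(\ep)$ and $\ep$ is small. This is possible because, for each $t\ne0$, the constraint only involves $\ep$ bounded away from zero. Let
\[
V=|x|^2/2+x_1\sigma_3+g(x_2)\sigma_1,\qquad\hat B=\Op(bP_2),\qquad\hat A=\chi(x)P_1(x).
\]
The cutoffs $b,\chi\ge0$ have small supports and equal $1$ near $z=((-1,0),0)$ and $x=(3,0)$, respectively. Then $\Cm=0$ and $E_2\ge0$, and Lemma~\ref{L3} gives $Z\Cq=\int f_2E_2\dd z+O(\se)$.

Consider $z$ with $(x_1,p_1)$ in a small fixed disc around $(-1,0)$ and $x_2^2+p_2^2\le\varrho^2$. The upper eigenvector at $x$ is $(0,1)^T+o(1)$. If $g$ is replaced by zero, $\varphi_z(0,1)^T$ evolves as a coherent state in the harmonic potential $|x|^2/2-x_1$. Its centre keeps $|x_2|\le\varrho$ and arrives near $(3,0)$ at time $\pi$, where $(0,1)^T$ is the lower eigenvector up to $o(1)$. By Duhamel's principle, restoring $g$ changes the state by $O\big(\ep^{-1}(\ep^2+e^{-\varrho^2/(2\ep)})\big)=o(1)$. So $E_2\to1$ uniformly on a set of measure $\gtrsim\varrho^2$. Hence $\Cq\gtrsim\varrho^2$, which exceeds $\kappa(M)$ for large $M$.
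\end{proof}

\begin{thebibliography}{99}
\bibitem{AFFGP} L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis and T. Paul, Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data, Comm. Pure Appl. Math. 64 (2011), 1199--1242.
\bibitem{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.
\bibitem{Cur} M. Curely, Propagation of wave packets close to conical intersections, arXiv:2509.06420.
\bibitem{FGH} C. Fermanian Kammerer, S. Gamble and L. Hari, Propagation of coherent states through conical intersections, arXiv:2112.11784.
\bibitem{FG} C. Fermanian Kammerer and P. G\'erard, Mesures semi-classiques et croisement de modes, Bull. Soc. Math. France 130 (2002), 123--168.
\bibitem{FL} C. Fermanian Kammerer and C. Lasser, Propagation through generic level crossings: a surface hopping semigroup, SIAM J. Math. Anal. 40 (2008), 103--133.
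\bibitem{FLR} C. Fermanian Kammerer, C. Lasser and D. Robert, Asymptotic initial value representation of the solutions of semi-classical systems presenting smooth codimension one crossings, arXiv:2305.17053.
\bibitem{Hag} G. A. Hagedorn, Molecular propagation through electron energy level crossings, Mem. Amer. Math. Soc. 111 (1994), no. 536.
\bibitem{HPSS} X. Huang, P. Plech\'a\v c, M. Sandberg and A. Szepessy, Canonical mean-field molecular dynamics derived from quantum mechanics, ESAIM Math. Model. Numer. Anal. 56 (2022); arXiv:2111.11478.
\bibitem{KPSS} A. Kammonen, P. Plech\'a\v c, M. Sandberg and A. Szepessy, Canonical quantum observables for molecular systems approximated by ab initio molecular dynamics, Ann. Henri Poincar\'e 19 (2018); arXiv:1611.04909.
\bibitem{KP} K. Kurdyka and L. Paunescu, Hyperbolic polynomials and multiparameter real-analytic perturbation theory, Duke Math. J. 141 (2008), 123--149.
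\bibitem{LT} C. Lasser and S. Teufel, Propagation through conical crossings: an asymptotic semigroup, Comm. Pure Appl. Math. 58 (2005), 1188--1230.
\bibitem{Si} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{SpT} H. Spohn and S. Teufel, Adiabatic decoupling and time-dependent Born--Oppenheimer theory, Comm. Math. Phys. 224 (2001), 113--132.
\bibitem{ST} H.-M. Stiepan and S. Teufel, Semiclassical approximations for Hamiltonians with operator-valued symbols, Comm. Math. Phys. 320 (2013), 821--849.
\bibitem{Ze} C. Zener, Non-adiabatic crossing of energy levels, Proc. Roy. Soc. London A 137 (1932), 696--702.
\bibitem{Zw} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
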